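\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\git}{/\!\!/}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\bn}{\mathbf n}
\newcommand{\bg}{\boldsymbol\gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

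\title{\bf Flags of sheaves, quivers and extension classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonelli, Fasola and Tanzini which identifies, as schemes, the moduli space of nested instantons and the moduli space of flags of framed torsion-free sheaves on $\PP^2$. The classical ADHM construction is applied only to the smallest sheaf of the flag. The other nodes of the quiver are the finite-length quotients by this sheaf, and the arrow joining them to the ADHM node is an extension class, which we compute with a Koszul resolution. The argument treats families and flags of any length at once.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Nested instantons were introduced by Bonelli, Fasola and Tanzini \cite{BFT1} to describe surface defects in supersymmetric gauge theory. Their moduli space $\cN(r,\bn)$ parametrizes stable representations of the ADHM quiver with a tail of $N$ further nodes. The main theorem of \cite{BFT2} says that it also parametrizes flags $E_N\subseteq\dots\subseteq E_0$ of framed torsion-free sheaves on $\PP^2$. This paper gives a simpler proof of that theorem.

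\paragraph{Earlier proofs:}
The case $N=1$ is due to von Flach and Jardim \cite{vFJ}, who built on \cite{BCDJPZ}. Bruzzo, Lanza and Dos Santos reworked it for families in \cite[Section 3]{BLS}, and arbitrary $N$ is treated in \cite{BFT2}. These proofs share one plan. A representation is turned into a chain of quotient ADHM data, each datum gives a monad, and the flag is extracted from the long exact sequences of these monads. For the converse, the inverse ADHM construction is applied to every sheaf of the flag and to the inclusions between them. The moduli space of flags is built separately, from relative Quot schemes.

\paragraph{Content of the paper:}
In section \ref{sec1} we recall the quiver and show that $\cN(r,\bn)$ is a fine moduli space. In section \ref{sec2} we prove the following

\begin{theorem*}
Let $n_i=\gamma_i+\dots+\gamma_N$. The functor of flags of framed torsion-free sheaves on $\PP^2$ of type $(r,\bg)$ is isomorphic to the functor of stable representations of the nested instantons quiver of type $(r,\bn)$. Both have fine moduli spaces, and $\mathcal F(r,\bg)\simeq\cN(r,\bn)$ as schemes.
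\end{theorem*}

The idea is to read the flag from the bottom. Its smallest sheaf $E=E_N$ has an ADHM datum $(V,B_1,B_2,I,J)$. The quotients $E_{i-1}/E$ have finite length, so they are vector spaces with two commuting endomorphisms, and they form the tail of the quiver. What remains is the class of $E_0$ as an extension of $T=E_0/E$ by $E$. If $\beta_1,\beta_2$ are the endomorphisms of $T$, a Koszul resolution gives
\begin{equation*}
\Ext^1(T,E)=\{F\colon T\to V\ \mid\ B_1F=F\beta_1,\ B_2F=F\beta_2,\ JF=0\},\tag{$*$}
\end{equation*}
and the torsion of the extension is $\ker F$. These are exactly the relations and the stability condition on the remaining arrow. Since $(*)$ is a bijection over any base, it gives both directions of the theorem together. No quotient data, maps between different monads or Quot schemes are needed.

The proof quotes King's criterion, Luna's slice theorem and, like the earlier proofs, the classical ADHM theorem for a single sheaf. It quotes no result about flags. We also include short proofs of the other two structural theorems of \cite{BFT2}, on the perfect obstruction theory (section \ref{sec:vs}) and on nested Hilbert schemes (section \ref{sec:hilb}). The main proof does not depend on them.

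The ingredients have precedents. Describing a length one modification from its smaller sheaf is familiar from \cite{ES}, and Koszul resolutions are used to turn extensions into quiver data in \cite{BR}. Over a point, $(*)$ can also be deduced from Gammelgaard's recent derived form of the ADHM correspondence \cite[Theorem 1.2]{Gam}, which we do not use. Our contribution is to reduce the whole theorem to $(*)$ and to prove $(*)$ directly in families.

Schemes are of finite type over $\CC$, and points are closed points. We fix $r,N\ge1$, put $W=\CC^r$, and fix integers $\gamma_0,\dots,\gamma_N\ge0$, with $n_i=\gamma_i+\dots+\gamma_N$.

\section{Nested instantons}\label{sec1}

\subsection{Representations and their stability}

Let $V_0,\dots,V_N$ be vector spaces with $\dim V_i=n_i$. A representation of the nested instantons quiver consists of endomorphisms $B_1^i,B_2^i$ of each $V_i$ and of maps
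\[
I\colon W\to V_0,\qquad J\colon V_0\to W,\qquad F^i\colon V_i\to V_{i-1},\qquad G^i\colon V_{i-1}\to V_i .
\]
For $1\le i\le N$ and $k=1,2$ they satisfy
\begin{gather}
[B_1^0,B_2^0]+IJ=0,\label{adhm}\\
[B_1^i,B_2^i]=0,\qquad B_k^{i-1}F^i=F^iB_k^i,\qquad JF^1=0,\label{tail}\\
F^iG^i=0,\qquad G^iB_k^{i-1}=B_k^iG^i,\qquad G^1I=0.\label{back}
\end{gather}
These equations define an affine scheme $\mathbb X_0$ with an action of $\mathcal G=\prod_iGL(V_i)$. As in \cite{BFT2}, choose integers $\theta_0,\dots,\theta_N$ with
\[
\theta_1,\dots,\theta_N>0,\qquad \theta_0+n_1\theta_1+\dots+n_N\theta_N<0,
\]
put $\chi(g)=\prod_i\det(g_i)^{-\theta_i}$, and define $\cN(r,\bn)=\mathbb X_0\git_\chi\mathcal G$. This is a quasi-projective scheme.

Call a collection $U=(U_i\subseteq V_i)$ of subspaces \emph{invariant} if the maps $B_k^i,F^i,G^i$ preserve it. We apply King's criterion \cite[Proposition 3.1]{King}, regarding $W$ as a one-dimensional node with $r$ arrows in each direction, as in \cite{CB}. It says that a representation is $\chi$-semistable if and only if, for every invariant $U$,
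\begin{enumerate}[label=(\alph*),nosep]
\item $\sum_i\theta_i\dim U_i\le0$ whenever $U\neq0$ and $U_0\subseteq\ker J$;
\item $\sum_i\theta_i\dim(V_i/U_i)\ge0$ whenever $U\ne(V_i)$ and $U_0\supseteq\im I$.
\end{enumerate}
It is $\chi$-stable if and only if these inequalities are strict. The next lemma is known \cite{BCDJPZ,vFJ,BFT2}, and we prove it for completeness.

\begin{lemma}\label{lem:stab}
Semistability and stability are both equivalent to the following pair of conditions:
\begin{description}[nosep]
\item[S1] every $F^i$ is injective;
\item[S2] no proper subspace of $V_0$ contains $\im I$ and is preserved by $B_1^0$ and $B_2^0$.
\end{description}
\end{lemma}

\begin{proof}
The choice of $\theta$ gives
\begin{equation}\label{neg}
\textstyle\sum_i\theta_id_i<0\qquad\text{whenever }d_0\ge1\text{ and }0\le d_i\le n_i.
\end{equation}
Take a semistable representation. The collection $(0,\ker F^1,\dots,\ker F^N)$ is invariant by \eqref{tail} and $F^iG^i=0$, so it vanishes by (a). This is S1, and it forces $G^i=0$. View the $V_i$ as subspaces of $V_0$. If $U_0$ violated S2, the invariant collection $U_i=U_0\cap V_i$ would violate (b), by \eqref{neg}.

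Conversely, assume S1 and S2. A nonzero invariant $U$ has $U_0\neq0$ by S1, so (a) is strict by \eqref{neg}. In (b) we have $U_0=V_0$ by S2, so only the positive weights $\theta_1,\dots,\theta_N$ contribute and (b) is strict.
\end{proof}

\subsection{The moduli space}

A \emph{family of stable representations} over a scheme $S$ consists of vector bundles $V_i$ of rank $n_i$ and maps as above, with $W\otimes\cO_S$ in place of $W$, which satisfy \eqref{adhm}--\eqref{back} and are stable at every point. Isomorphisms are the identity on $W$. By S1 each $F^i$ is the inclusion of a subbundle, so $F^iG^i=0$ gives $G^i=0$, also when $S$ is not reduced. From now on we omit the $G^i$ and \eqref{back}.

\begin{proposition}\label{prop:fine}
The scheme $\cN(r,\bn)$ represents the functor of isomorphism classes of families of stable representations.
\end{proposition}

\begin{proof}
If $g\in\mathcal G$ fixes a stable point, S2 applied to $\ker(g_0-1)$ gives $g_0=1$, and then S1 gives $g_i=1$ for all $i$. By lemma \ref{lem:stab}, $\cN(r,\bn)$ is therefore a good quotient of the stable locus $\mathbb X_0^s$, with closed orbits and trivial stabilizers. By Luna's slice theorem such a quotient is a principal bundle \cite[Section 4.2]{HL}. A map $S\to\cN(r,\bn)$ is thus the same as a principal $\mathcal G$-bundle on $S$ with an equivariant map to $\mathbb X_0^s$, up to isomorphism. Passing to the associated vector bundles, this is a family of stable representations.
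\end{proof}

\subsection{The obstruction theory}\label{sec:vs}

This subsection is not used in the proof of the main theorem. The obstruction theory is studied through a four-term complex in \cite{BFT2} and, for $N=1$, in \cite{vFJL}. We use a zero locus instead, as Minddal \cite{Min} does in rank one. Let $(t_1,t_2,e)\in\mathbb T=(\CC^*)^2\times(\CC^*)^r$ act by $B_k^i\mapsto t_kB_k^i$, $I\mapsto Ie^{-1}$, $J\mapsto t_1t_2eJ$.

\begin{proposition}
The scheme $\cN(r,\bn)$ is the zero scheme of a $\mathbb T$-invariant section of an equivariant vector bundle on a smooth quasi-projective variety. Hence it has an equivariant perfect obstruction theory, of virtual dimension $r(2n_0-n_1)$.
\end{proposition}

\begin{proof}
Fix a flag $V_N\subseteq\dots\subseteq V_0$, with stabilizer $P\subseteq GL(V_0)$ and Lie algebra $\mathfrak p$. Let $Y^s$ be the open set where S2 holds in the vector space
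\[
\mathfrak p\oplus\mathfrak p\oplus\Hom(W,V_0)\oplus\Hom(V_0/V_1,W)\ \ni\ (B_1,B_2,I,J).
\]
As in proposition \ref{prop:fine}, the set of all quadruples satisfying S2 is a principal $GL(V_0)$-bundle over a quasi-projective variety. The quotient $Y=Y^s/P$ is a closed subscheme of the associated flag bundle. So $Y$ is quasi-projective, and it is smooth because $Y^s$ is.

Since $IJ$ kills $V_1$, the expression $[B_1,B_2]+IJ$ lies in $\mathfrak p$. It defines a section of $Y^s\times_P\mathfrak p$, which is invariant once this bundle is twisted by $t_1t_2$. Its zero scheme parametrizes solutions of \eqref{adhm} and S2 with a flag of invariant subbundles killed by $J$. These are the families of stable representations: the $B_k^i$ are the restrictions of the $B_k$, and they commute by \eqref{adhm}. Finally, the zero scheme of a section of a bundle $\mathcal E$ on a smooth $Y$ has the perfect obstruction theory $[\mathcal E^\vee\to\Omega_Y]$ \cite{BF}. Here $\dim Y-\dim\mathfrak p=rn_0+r(n_0-n_1)$.
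\end{proof}

With $Q=t_1+t_2$, the virtual tangent class is
\[
(Q-1-\Lambda^2Q)\,\mathfrak p+\Hom(W,V_0)+\Lambda^2Q\,\Hom(V_0/V_1,W).
\]
Since $\mathfrak p=\sum_{i\ge0}\End V_i-\sum_{i\ge1}\Hom(V_i,V_{i-1})$ in $K$-theory, this is the class given by the four-term complex of \cite{BFT2}.

\section{Framed flags on $\PP^2$}\label{sec2}

\subsection{Framed sheaves and flags}

Let $z_0,z_1,z_2$ be coordinates on $\PP^2$, let $\ell_\infty=\{z_0=0\}$, and let $x_k=z_k/z_0$ be the coordinates on $\mathbb A^2=\PP^2\setminus\ell_\infty$. We use two kinds of $S$-flat coherent sheaves on $\PP^2\times S$.

A \emph{framed family} is such a sheaf $E$, with torsion-free fibres $E_s$, together with an isomorphism $E|_{\ell_\infty\times S}\simeq W\otimes\cO$.

A \emph{finite family} is such a sheaf $T$ whose support misses $\ell_\infty\times S$. The support is then proper and affine over $S$, hence finite. So push-forward identifies finite families with vector bundles on $S$ carrying two commuting endomorphisms $\beta_1,\beta_2$, the actions of $x_1,x_2$. This equivalence is exact and commutes with base change, and the length of $T_s$ is the rank of the bundle. We write $T$ for both objects.

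\begin{definition}
A \emph{family of framed flags} of type $(r,\bg)$ over $S$ is a framed family $E_0$ with $c_2=\gamma_0$, together with subsheaves $E_N\subseteq\dots\subseteq E_1\subseteq E_0$ such that $E_0/E_j$ is a finite family of length $\gamma_1+\dots+\gamma_j$. The functor of their isomorphism classes is denoted by $\mathsf F_{(r,\bg)}$.
\end{definition}

In \cite{BFT2} the same data are recorded through the quotient maps $E_0\to E_0/E_j$, whose kernels are understood to be nested.

A \emph{stable ADHM datum} over $S$ is a vector bundle $V$ with maps $B_1,B_2,I,J$ satisfying \eqref{adhm}, and satisfying S2 at every point. It defines a complex on $\PP^2\times S$,
\begin{equation}\label{monad}
V\boxtimes\cO(-1)\xrightarrow{\ a\ }(V\oplus V\oplus W)\boxtimes\cO\xrightarrow{\ b\ }V\boxtimes\cO(1),
\end{equation}
where
\[
a=\begin{pmatrix}z_0B_1-z_1\\ z_0B_2-z_2\\ z_0J\end{pmatrix},\qquad
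b=\begin{pmatrix}z_2-z_0B_2&\ z_0B_1-z_1&\ z_0I\end{pmatrix}.
\]
We use the classical ADHM theorem \cite[Theorem 2.1]{Nak} in its form for families (see \cite[Theorem 4.2]{HJM}).

\begin{theorem}[ADHM]\label{thm:adhm}
The map $a$ is injective, $b$ is surjective, and $E=\ker b/\im a$ is a framed family whose formation commutes with base change. This gives an equivalence between the groupoid of stable ADHM data over $S$ with $V$ of rank $n$ and the groupoid of framed families over $S$ with $c_2=n$.
\end{theorem}

\begin{remark}
For readers who know only the pointwise statement, here is how the version above follows. Both moduli problems have smooth fine moduli spaces of pure dimension $2rn$ (\cite[Chapter 3]{Nak}, \cite[Corollary 3.3]{BM}, \cite[Section 2]{NY}). The complex \eqref{monad} defines a bijective morphism between them, which is an isomorphism by Zariski's main theorem. Neither kind of family has nontrivial automorphisms. For ADHM data this follows from S2. For sheaves it follows from flatness and $\Hom(E_s,E_s(-1))=0$ \cite[Section 2]{NY}.
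\end{remark}

\subsection{Extensions and the arrow $F^1$}

\begin{proposition}\label{prop:key}
Let $E$ be the framed family of a stable ADHM datum $(V,B_1,B_2,I,J)$ over $S$, and let $(T,\beta_1,\beta_2)$ be a finite family over $S$.
\begin{enumerate}[label=(\roman*)]
\item We have $\Hom(T,E)=0$, and there is a bijection
\[
\Ext^1(T,E)\simeq\{F\in\Hom_{\cO_S}(T,V)\ \mid\ B_1F=F\beta_1,\ B_2F=F\beta_2,\ JF=0\}.
\]
It is natural in $T$, and compatible with isomorphisms of ADHM data and with base change.
\item If $0\to E\to E'\to T\to0$ corresponds to $F$, then for each $s\in S$ the torsion subsheaf of $E'_s$ is isomorphic to $\ker F_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) First let $S=\Spec A$. Since $T$ is supported in $\mathbb A^2\times S$, we may compute the Ext groups over $R=A[x_1,x_2]$. Write $L[x]=L\otimes_AR$ for an $A$-module $L$.

If $L$ has commuting endomorphisms $\beta_1,\beta_2$, the Koszul complex of $x_1-\beta_1$ and $x_2-\beta_2$ gives an exact sequence of $R$-modules
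\begin{equation}\label{koszul}
0\longrightarrow L[x]\longrightarrow L[x]^{\oplus2}\longrightarrow L[x]\longrightarrow L\longrightarrow0,
\end{equation}
where $x_k$ acts on $L$ by $\beta_k$. Indeed, the monic polynomial $x_1-\beta_1$ is injective on $L[x]$ with cokernel $L[x_2]$, and $x_2-\beta_2$ is injective on $L[x_2]$ with cokernel $L$.

For $L=T$, \eqref{koszul} is a projective resolution of $T$. Let $U$ be any $A$-module, and apply $\Hom_R(-,U[x])$ to this resolution. Up to signs, the result is the Koszul complex of $L=\Hom_A(T,U)$ with the endomorphisms $f\mapsto f\beta_k$. Using \eqref{koszul} again, we get
\begin{equation}\label{ext}
\Hom_R(T,U[x])=\Ext^1_R(T,U[x])=0,\qquad \Ext^2_R(T,U[x])=\Hom_A(T,U),
\end{equation}
naturally in $T$ and $U$, with $x_k$ acting on the last module by $f\mapsto f\beta_k$.

Now take $U=V\oplus V\oplus W$. On $\mathbb A^2\times S$ we have $a=(B_1-x_1,\,B_2-x_2,\,J)$. With $C=\coker a$, the complex \eqref{monad} breaks into exact sequences
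\begin{equation}\label{two}
0\to E\to C\to V[x]\to0,\qquad 0\to V[x]\xrightarrow{\,a\,}U[x]\to C\to0.
\end{equation}
By \eqref{ext}, the first gives $\Ext^q_R(T,E)=\Ext^q_R(T,C)$ for $q=0,1$. The second gives $\Hom_R(T,C)=0$ and an exact sequence
\[
0\longrightarrow\Ext^1_R(T,C)\longrightarrow\Hom_A(T,V)\xrightarrow{\ a_*\ }\Hom_A(T,U),
\]
in which
\[
a_*F=(B_1F-F\beta_1,\ B_2F-F\beta_2,\ JF).
\]
This is the required bijection, and each step is natural in $T$ and in isomorphisms of the datum. The resolution of $T$ and the sequences \eqref{two} consist of flat $A$-modules. Any base change therefore carries them to the corresponding exact sequences over the new base, so the bijection commutes with base change.

For general $S$, we have shown that $\Hom(T,E)$ vanishes over every affine open set. Isomorphisms between extensions are thus unique when they exist, so extension classes glue over an affine cover of $S$. The maps $F$ glue as well, and (i) follows.

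(ii) By base change we may assume that $S$ is a point. By naturality, the extension splits over a subsheaf $T'\subseteq T$ if and only if $F|_{T'}=0$. The torsion subsheaf of $E'$ meets $E$ trivially, so it embeds in $T$ and splits the extension over its image. That image therefore lies in $\ker F$. Conversely, $\ker F$ is a subsheaf of $T$ because $F\beta_k=B_kF$, and a splitting over it lifts it into the torsion of $E'$. So the image is exactly $\ker F$.
\end{proof}

\subsection{The isomorphism $\mathcal F(r,\bg)\simeq\cN(r,\bn)$}

\begin{theorem}\label{thm:main}
The functor $\mathsf F_{(r,\bg)}$ is isomorphic to the functor of families of stable representations of type $(r,\bn)$. Hence it is represented by a quasi-projective scheme $\mathcal F(r,\bg)$, and $\mathcal F(r,\bg)\simeq\cN(r,\bn)$ as schemes.
\end{theorem}

\begin{proof}
A family of framed flags over $S$ is the same as the following three pieces of data:
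\begin{enumerate}[label=(\arabic*),nosep]
\item a framed family $E$ with $c_2=n_0$;
\item a chain $T_N\to\dots\to T_1$ of finite families, with $T_i$ of length $n_i$, whose maps are injective on every fibre;
\item an extension $0\to E\to E_0\to T_1\to0$ in which $E_0$ has torsion-free fibres.
\end{enumerate}
Indeed, given a flag, put $E=E_N$ and $T_i=E_{i-1}/E_N$. These are the kernels of the surjections of flat sheaves $E_0\to E_0/E_N$ and $E_0/E_N\to E_0/E_{i-1}$. So they are flat, and their inclusions stay injective on fibres. Conversely, given (1)--(3), the sheaf $E_0$ is flat, being an extension of flat sheaves. Let $E_j\subseteq E_0$ be the preimage of $T_{j+1}$, where $T_{N+1}=0$. Then $E_0/E_j=T_1/T_{j+1}$ is a finite family of length $\gamma_1+\dots+\gamma_j$, because $T_{j+1}$ is a subbundle of $T_1$. In both directions $E$ and $E_0$ agree near $\ell_\infty\times S$, so they share their framing, and $c_2(E)=c_2(E_0)+n_1$ on each fibre. The two constructions are mutually inverse.

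We now translate each piece.
\begin{enumerate}[label=(\arabic*)]
\item By theorem \ref{thm:adhm}, $E$ is a datum $(V_0,B_1^0,B_2^0,I,J)$ satisfying \eqref{adhm} and S2.
\item By push-forward to $S$, the chain is a sequence of bundles $V_i=T_i$, $i\ge1$, with commuting endomorphisms $B_1^i,B_2^i$, and of fibrewise injective maps $F^2,\dots,F^N$ which intertwine them.
\item By proposition \ref{prop:key}, the class of the extension is a fibrewise injective map $F^1\colon V_1\to V_0$ with $B_k^0F^1=F^1B_k^1$ and $JF^1=0$.
\end{enumerate}
Together these are exactly the relations \eqref{adhm}, \eqref{tail} and the conditions S1, S2. By lemma \ref{lem:stab} they describe a family of stable representations.

Two flags are isomorphic if and only if there are isomorphisms of their data (1) and (2) which match the extension classes in (3). By the naturality in proposition \ref{prop:key}, this says that the two representations are isomorphic. Every step commutes with base change, so the two functors are isomorphic. Proposition \ref{prop:fine} concludes the proof.
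\end{proof}

\subsection{Rank one and nested Hilbert schemes}\label{sec:hilb}

\begin{corollary}
The schemes $\mathcal F(1,\bg)$ and $\cN(1,\bn)$ are isomorphic to the nested Hilbert scheme of chains $Z_0\subseteq\dots\subseteq Z_N\subset\mathbb A^2$ with $Z_j$ of length $\gamma_0+\dots+\gamma_j$.
\end{corollary}

\begin{proof}
For $r=1$, the map $J$ vanishes at every point of the moduli space of stable ADHM data \cite[Chapter 2]{Nak}. That space is reduced, so $J=0$ in every family. The datum $(V_0,B_1^0,B_2^0,I)$ is then a finite family generated by one section, that is, the structure sheaf of a flat family of subschemes $Z_N$ of length $n_0$. The invariant subbundles $V_{j+1}\subseteq\cO_{Z_N}$ are precisely the ideals of nested flat families $Z_j\subseteq Z_N$ of length $n_0-n_{j+1}$. Now apply proposition \ref{prop:fine} and theorem \ref{thm:main}.
\end{proof}

\end{document}
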